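\documentclass[12pt, reqno]{amsart}
\usepackage[letterpaper, margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A sign argument for the Robin torsion function]{A sign argument for the monotonicity of the Robin torsion function in symmetric planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wei and Yao proved that the Robin torsion function of a smooth, symmetric, vertically convex planar domain decreases strictly away from the axis of symmetry when the boundary curvature is at least $-\beta$, where $\beta$ is the Robin coefficient. We give a short proof, including the strict inequality on the boundary, by reading off signs at a single point. It needs neither a deformation of the domain nor an oblique derivative inequality.
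\end{abstract}

\maketitle

\section{Introduction}

This note concerns the torsion problem
\begin{equation}\label{eq:torsion}
\begin{cases}
\Delta u=-1 & \text{in } \Omega,\\
\partial_\nu u+\beta u=0 & \text{on } \partial\Omega,
\end{cases}
\end{equation}
in a bounded smooth domain $\Omega\subset\R^2$, with outer unit normal $\nu$ and a constant $\beta>0$. There is exactly one solution, the Robin torsion function, and it belongs to $C^2(\overline\Omega)\cap C^\infty(\Omega)$; see \cite[Theorem 6.31]{GT01}. It describes the equilibrium temperature of an evenly heated plate that cools through its edge.

Under the Dirichlet condition, moving planes show that the torsion function of a symmetric domain, convex in the direction normal to the axis, decreases away from that axis \cite{GNN79, BN91}. Geometric properties of this kind need not carry over to \eqref{eq:torsion}. For example, the superlevel sets are convex when $\Omega$ is smooth and uniformly convex and $\beta$ is large \cite{CF21}, but they can be nonconvex in a convex domain when $\beta$ is small \cite{ACH20}. For monotonicity, Li, Wei and Yao found the following sufficient condition. We write $(x,y)$ for points of $\R^2$.

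\begin{thm}[{\cite[Theorem 1.2]{LWY25}}]\label{thm:main}
Suppose that the bounded connected smooth domain $\Omega\subset\R^2$ is symmetric about the $x$-axis and convex in the $y$-direction. Let $\beta>0$, and suppose that the signed curvature $\kappa$ of the boundary satisfies
\begin{equation}\label{eq:curv}
\kappa+\beta\ge0 \quad\text{on } \partial\Omega.
\end{equation}
Then the solution $u$ of \eqref{eq:torsion} is even in $y$, and
\begin{equation}\label{eq:mono}
y\,u_y<0 \quad\text{in } \overline\Omega\cap\{y\ne0\}.
\end{equation}
\end{thm}

Without \eqref{eq:curv} the conclusion can fail \cite[Theorem 1.3]{LWY25}.

We know of two earlier approaches. The original proof deforms a disk into $\Omega$ through admissible domains. To preserve \eqref{eq:mono} along the way, it uses continuous dependence on the domain, two differentiations of the boundary condition and Serrin's corner lemma. A much shorter route is due to Gui, Hu, Li and Zhang \cite[Theorem 8.1]{GHLZ26}, who treat mixed Dirichlet--Robin conditions. They derive an oblique derivative inequality of Robin type for $u_y$ on the boundary and use it to exclude a positive maximum of $u_y$. Related arguments on triangles appear in \cite[Section 2]{GHLZ26} and \cite[Lemma 4.1]{CC26}.

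We borrow from both. Looking directly at a maximum of $u_y$ is the plan of \cite{GHLZ26}, and playing Hopf's lemma against the differentiated Robin condition goes back to \cite[Proposition 2.2]{LWY25}. Our contribution is to remove the boundary calculation on which both proofs rest. That calculation combines the equation, the Robin condition and its derivative until a single unknown is left: a second tangential derivative of $u$ in \cite{LWY25}, and the function $u_y$ in \cite{GHLZ26}.

We keep the other derivative $u_x$ instead of eliminating it. At a nonnegative maximum of $u_y$ on the upper boundary, both $\nabla u$ and $\nabla u_x$ point up and to the left (after a reflection), while the boundary runs down and to the right. So $u$ and $u_x$ both decrease along the boundary while $u_y$ is stationary, and then $\partial_\nu u+\beta u$ cannot stay constant. No boundary problem for $u_y$ has to be derived, and horizontal and vertical tangents need no separate treatment. A zero maximum is excluded together with a positive one, so the strict inequality is obtained in one step, in the interior and on the boundary.

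\textbf{Outline of the paper.} Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:semi}, which is not needed for that proof, shows that the same argument also replaces the domain deformation in the semilinear result of \cite{LWY25}.

\section{The proof of the monotonicity theorem}\label{sec:proof}

Our only tool is the strong maximum principle together with Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT01}. In this section it is used with $K=0$.

\begin{lma}\label{lem:hopf}
Let $D$ be a bounded connected open set, let $K\ge0$ be a constant, and let $w\in C^2(D)\cap C^1(\overline D)$ be nonconstant with $\Delta w\ge Kw$ in $D$. Suppose that $w$ attains its maximum over $\overline D$ at $P$, and that $Kw(P)\ge0$. Then $P\in\partial D$. If $\partial D$ is smooth near $P$, then $\nabla w(P)$ is a positive multiple of the outer normal.
\end{lma}

Here the tangential component of $\nabla w(P)$ vanishes because $P$ is also a maximum point along $\partial D$.

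From now on $\Omega$ and $\beta$ are as in Theorem~\ref{thm:main}. Every nonempty vertical section of $\Omega$ is an interval centered on the $x$-axis. We use the following notation.
\begin{itemize}
\item $\Omega^+=\Omega\cap\{y>0\}$. This open set is connected, since its projection to the $x$-axis and its vertical sections are intervals.
\item $\Gamma^+=\partial\Omega\cap\{y>0\}$ and $\nu=(\nu_1,\nu_2)$. The vertical segment from a point of $\Gamma^+$ to the axis lies in $\overline\Omega$, so $\nu_2\ge0$ on $\Gamma^+$.
\item $\tau=(\nu_2,-\nu_1)$ is the clockwise unit tangent, so that $\partial_\tau\nu=\kappa\tau$.
\end{itemize}
If $v\in C^2(\overline\Omega)$ satisfies $\nu\cdot\nabla v+\beta v=0$ on $\partial\Omega$, the product rule gives
\begin{equation}\label{eq:diff}
\nu_1\,\partial_\tau v_x+\nu_2\,\partial_\tau v_y+(\kappa+\beta)\,\partial_\tau v=0
\quad\text{on } \partial\Omega.
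\end{equation}
The next proposition comes from the signs of these three terms.

\begin{prop}\label{prop:sign}
Let $v\in C^2(\overline\Omega)$ satisfy $v>0$ and $\Delta v\le0$ in $\overline\Omega$, and $\partial_\nu v+\beta v=0$ on $\partial\Omega$. Then there is no point of $\Gamma^+$ at which
\begin{equation}\label{eq:bad}
v_y\ge0 \quad\text{and}\quad \nabla v_y=\lambda\nu \ \text{ for some } \lambda>0.
\end{equation}
\end{prop}

\begin{proof}
At such a point the Robin condition gives $\nu_1v_x=-\beta v-\nu_2v_y<0$. The hypotheses are invariant under the reflection $x\mapsto-x$, so we may assume that $v_x<0<\nu_1$. By \eqref{eq:bad},
\[
v_{xy}=\lambda\nu_1>0,\qquad v_{xx}\le-v_{yy}=-\lambda\nu_2\le0.
\]
Therefore
\[
\partial_\tau v_x=\nu_2v_{xx}-\nu_1v_{xy}<0,\qquad
\partial_\tau v_y=0,\qquad
\partial_\tau v=\nu_2v_x-\nu_1v_y\le0.
\]
Since $\nu_1>0$ and $\kappa+\beta\ge0$, the left side of \eqref{eq:diff} is negative, a contradiction.
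\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By uniqueness, $u$ is even in $y$. By Lemma~\ref{lem:hopf} applied to $-u$, the minimum of $u$ is attained at a boundary point where $\beta u=-\partial_\nu u>0$. Hence $u>0$ in $\overline\Omega$.

The harmonic function $u_y$ vanishes on the axis and equals $-\beta u<0$ at a highest point of $\overline\Omega$, so it is nonconstant in $\Omega^+$. Suppose that $u_y\ge0$ somewhere in $\overline\Omega\cap\{y>0\}$. As $u_y=0$ on the axis, the maximum of $u_y$ over $\overline{\Omega^+}$ is then nonnegative and is attained at some point $P$ off the axis. By Lemma~\ref{lem:hopf}, $P$ lies on $\Gamma^+$ and $u$ satisfies \eqref{eq:bad} there. This contradicts Proposition~\ref{prop:sign}. Thus $u_y<0$ in $\overline\Omega\cap\{y>0\}$, and \eqref{eq:mono} follows by evenness.
\end{proof}

\begin{rmks}
The sign argument uses the boundary condition only through \eqref{eq:diff} and the inequality $\partial_\nu u<0$. Both hold, with $\beta=0$ in \eqref{eq:diff}, when $\partial_\nu u$ is a negative constant. For convex $\Omega$ the proof therefore also covers the Neumann torsion function mentioned in \cite[Section 1]{LWY25}.
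\end{rmks}

\section{A semilinear extension}\label{sec:semi}

Let $\vartheta>0$ and $\alpha\in(0,1)$, and let $f\in C^{1,\alpha}([0,\vartheta])$ be nonnegative with $f(\vartheta)=0$. Consider solutions $u\in C^2(\overline\Omega)$ of
\begin{equation}\label{eq:semi}
\begin{cases}
\Delta u+f(u)=0 & \text{in } \Omega,\\
\partial_\nu u+\beta u=0 & \text{on } \partial\Omega,\\
0<u\le\vartheta & \text{in } \overline\Omega.
\end{cases}
\end{equation}
In the setting of \cite[Proposition 2.5]{LWY25} the positive solution is unique and satisfies \eqref{eq:semi}, so that result is contained in the following one.

\begin{prop}
If $u$ is the largest solution of \eqref{eq:semi}, then $u$ is even in $y$ and satisfies \eqref{eq:mono}.
\end{prop}

\begin{proof}
Fix $K>\max|f'|$, so that $g(t)=f(t)+Kt$ has $g'>0$. Let $v\in C^2(\overline\Omega)\cap C^3(\Omega)$ be even in $y$ and satisfy the hypotheses of Proposition~\ref{prop:sign}. The second paragraph of the proof of Theorem~\ref{thm:main}, with this $K$ in Lemma~\ref{lem:hopf}, shows that
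\begin{equation}\label{eq:imp}
(\Delta-K)v_y\ge0 \ \text{ in } \Omega^+
\quad\Longrightarrow\quad
v_y<0 \ \text{ in } \overline\Omega\cap\{y>0\}.
\end{equation}

We apply this along the classical monotone iteration \cite{Sat72}. Put $v^0=\vartheta$ and solve successively
\[
(-\Delta+K)v^{j+1}=g(v^j)\ \text{ in } \Omega,\qquad
\partial_\nu v^{j+1}+\beta v^{j+1}=0\ \text{ on } \partial\Omega.
\]
By induction and comparison, each $v^j$ is even in $y$ and $u\le v^{j+1}\le v^j\le\vartheta$. By the $W^{2,p}$ and Schauder estimates, the sequence converges in $C^2(\overline\Omega)$ to a solution of \eqref{eq:semi}, which equals $u$ by maximality. Interior regularity gives $v^j,u\in C^3(\Omega)$. Moreover,
\[
-\Delta v^{j+1}=f(v^j)+K(v^j-v^{j+1})\ge0,\qquad
(\Delta-K)v^{j+1}_y=-g'(v^j)\,v^j_y.
\]
Starting from $v^0_y=0$, induction with \eqref{eq:imp} gives $v^j_y\le0$ in $\Omega^+$ for all $j$. Hence $u_y\le0$ and $(\Delta-K)u_y=-g'(u)u_y\ge0$ in $\Omega^+$. Applying \eqref{eq:imp} to $u$ yields \eqref{eq:mono}.
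\end{proof}

\end{document}
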